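\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{obs}[prop]{Observation}

\begin{document}

\title{A short proof of the edge bound for topological graphs\\ with at most four crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackerman proved that a simple topological graph with $n\geq 3$ vertices and at most four crossings per edge has at most $6n-12$ edges.
We give a short self-contained proof.
Triples of pairwise crossing edges are traded for new vertices of degree six.
After that, one discharging step leaves a deficit only in a single rigid configuration, and a second step pays for it.
\end{abstract}

\section{Introduction}

All graphs below are finite and have neither loops nor multiple edges.
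In a \emph{topological graph} the vertices are distinct points of the plane, and each edge is a Jordan arc that joins its two endpoints and avoids the other vertices.
We call it \emph{simple} if any two edges share at most one point, which is then a common endpoint or a proper crossing.
Crossings are counted once for each pair of crossing edges.

How many edges can a simple topological graph with $n\geq3$ vertices have if no edge is crossed more than $k$ times?
The question is motivated by the Crossing Lemma~\cite{ACNS82,L83}, whose constant was improved several times by answering it for small $k$.
Pach and T\'oth~\cite{PT97} proved the bound $(k+3)(n-2)$ for $k\leq4$, which is tight for $k\leq2$.
Pach, Radoi\v{c}i\'c, Tardos and T\'oth~\cite{PRTT06} obtained $5.5n-11$ for $k=3$ and conjectured $6n-O(1)$ for $k=4$.
Ackerman confirmed their conjecture.

\begin{theorem}[\cite{Ack19}]\label{thm:main}
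A simple topological graph with $n\geq3$ vertices and at most four crossings per edge has at most $6n-12$ edges.
Apart from the additive constant, this cannot be improved.
\end{theorem}

He deduced the Crossing Lemma with constant $1/29$, as well as new cases of Albertson's conjecture.
A recent algebraic argument of Hungerl\"ander~\cite{H26} gives a much better constant for graphs of large average degree, but for four crossings per edge it yields only $7.5n$ edges.

\paragraph{Earlier proofs.}
Ackerman's proof builds on the discharging method of Ackerman and Tardos~\cite{AT07}.
It has six discharging steps and a very long analysis of pentagonal faces.
B\"ungener, Franz, Kaufmann and Pfister~\cite{BFKP25} saw that three pairwise crossing edges can be handled separately, by emptying a hexagonal region around them, and gave a short proof of the weaker bound $6.25(n-2)$.
B\"ungener~\cite{B25} refined this idea into the simplest earlier proof of Theorem~\ref{thm:main} that we know of.
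He passes to an extremal drawing of a multigraph, restricts its faces by several rerouting arguments, and applies five discharging steps.
The pentagons are then checked in eight cases and subcases.
He asks whether the proof can be simplified further.

The proof given here reroutes no edges and stays within simple drawings.
It has one reduction and two discharging steps, and the case analysis of pentagons is replaced by Lemma~\ref{lem:full}, which involves two configurations.

We take the charges and the wedges from~\cite{AT07,Ack19}.
The deletion of nine edges around a crossing triple comes from~\cite{BFKP25,B25}, as does the idea of feeding a triangle partly through its wedge and partly from the sides; the amount sent through a wedge is that of~\cite{BFKP25}.
The new ingredients are the following.
We fill the emptied region with a single vertex, so that no multiple edges arise.
We split the side payments evenly, which makes the first step affordable for every pentagon and confines the deficit to one configuration.
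Finally, we show that there is always spare charge near this configuration.

\paragraph{Organization.}
Section~\ref{sec:proof} contains the proof of the upper bound, followed by the known construction that shows its tightness.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{set of hubs} in a topological graph is a set of pairwise non-adjacent vertices, each of which has exactly six edges, all of them uncrossed.
The upper bound in Theorem~\ref{thm:main} is the case $H=\emptyset$ of the following statement.

\begin{theorem}\label{thm:hubs}
Let $G$ be a simple topological graph with $n\geq3$ vertices, $m$ edges and at most four crossings per edge, and let $H$ be a set of hubs in $G$.
Then $m+9|H|\leq 6n-12$.
\end{theorem}

Suppose that this is false.
Choose a counterexample $(G,H)$ with the fewest crossings and, subject to that, the fewest vertices.

\begin{prop}\label{prop:triple}
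No three edges of $G$ cross pairwise.
\end{prop}

\begin{proof}
Three such edges have six distinct endpoints, none of them a hub, and each of the three is crossed by at most two further edges.
Delete the three edges and all edges that cross them, at most nine in total.
The interiors of the three arcs form a connected set that is disjoint from the remaining drawing.
In a thin neighborhood of this set we can therefore place a new vertex and join it to the six endpoints by uncrossed edges.
Add this vertex to $H$.
The drawing is still simple and has fewer crossings.
The quantity $m+9|H|$ has grown by at least $-9+6+9=6$, and $6n-12$ by exactly $6$.
So we have a counterexample with fewer crossings, a contradiction.
\end{proof}

In particular, no three edges cross at one point.
Let $M$ be the plane graph obtained from $G$ by turning each crossing into a node of degree four.
We call the edges of $M$ \emph{segments}, and keep the words \emph{vertex} and \emph{edge} for $G$.

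\begin{prop}\label{prop:connected}
$M$ is connected.
\end{prop}

\begin{proof}
Suppose not.
By minimality, a component with $n_i\geq3$ vertices contributes at most $6n_i-12$ to $m+9|H|$.
A component with $n_i\leq2$ has no hub and contributes at most $n_i/2$.
The total is at most $6n-12$ if there is a component of the first kind, and at most $n/2\leq 6n-12$ otherwise.
\end{proof}

Thus each face $f$ of $M$ is bounded by a closed walk, whose \emph{sides} and \emph{corners} we count with multiplicity.
Let $|f|$ be the number of sides, $v(f)$ the number of corners at vertices, and $h(f)$ the number of corners at hubs.
We have $|f|\geq3$, because $G$ is simple and $n\geq3$.
A \emph{$k$-triangle} is a face with $|f|=3$ and $v(f)=k$, and similarly for quadrilaterals and pentagons.
By Proposition~\ref{prop:triple} there are no $0$-triangles.

A side is \emph{inner} if both of its ends are crossings, and \emph{outer} if exactly one is.
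An \emph{apex} is a corner at a crossing whose two sides are outer.
A face with an apex has $v(f)\geq2$.

\paragraph{Charging.}
Give each face $f$ the charge
\[
ch(f)=15|f|+10v(f)-60 .
\]
If $G$ has $x$ crossings, then $M$ has $m+2x$ segments and, by Euler's formula, $m+x-n+2$ faces.
The total charge is therefore
\[
30(m+2x)+20m-60(m+x-n+2)=10(6n-12-m).
\]
We will move charge between faces so that every face $f$ ends with at least $15h(f)$.
Since $\sum_f h(f)=6|H|$, this gives $6n-12-m\geq 9|H|$, the desired contradiction.

Call $f$ \emph{large} if $|f|+v(f)\geq6$, or equivalently $ch(f)\geq5|f|$.
The other faces are \emph{small}, and their charges are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$1$-triangle & $0$-quadrilateral & $2$-triangle & $1$-quadrilateral & $0$-pentagon\\ \hline
$-5$ & $0$ & $5$ & $10$ & $15$\\ \hline
\end{tabular}
\end{center}

\paragraph{Discharging.}
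Only $1$-triangles start with a negative charge.
The \emph{base} of a $1$-triangle is its inner side.
Each $1$-triangle will be paid by three faces, which we now describe.

\smallskip\noindent\textbf{Wedges.}
Let $s$ be a $1$-triangle whose outer sides lie on the edges $e$ and $e'$.
Leave $s$ through its base, and whenever the face entered is a $0$-quadrilateral, leave it through the opposite side.
This walk is the \emph{wedge} of $s$.
It advances along $e$ and $e'$, which \emph{bound} it, so it eventually enters a face $f$ that is not a $0$-quadrilateral.
We call $f$ the \emph{wedge-neighbor} of $s$, and say that the wedge \emph{ends} at the side through which it enters $f$.

The two adjacent sides of $f$ lie on $e$ and $e'$.
Between $f$ and their common endpoint, $e$ and $e'$ cross the same edges in the same order.
The walk can be retraced, so at most one wedge ends at any side.
Also, $f$ is not a $1$-triangle, since $e$ and $e'$ cannot share both endpoints.
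As $f$ has an inner side, it is thus a $1$-quadrilateral, a $0$-pentagon or a large face.

\smallskip\noindent\textbf{Fans.}
A \emph{fan} is a maximal sequence of $1$-triangles at one vertex in which consecutive triangles share an outer side.
It is an \emph{$\ell$-fan} if it has $\ell$ triangles.
Their bases are consecutive segments of one edge, the \emph{base edge} of the fan, so a fan cannot close up around its vertex.
The faces beyond its first and last outer sides \emph{flank} the fan through these sides.
They are not $1$-triangles.
An $\ell$-fan accounts for $\ell+1$ crossings on its base edge, which gives the following.

\begin{obs}\label{obs:fan}
A fan has at most three triangles.
The base edge of a $3$-fan has no crossings outside the fan, so a side through which a face flanks a $3$-fan belongs to an apex of that face.
\end{obs}

\noindent\textbf{Step 1: Charging $1$-triangles.}
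Each $1$-triangle takes $3$ units from its wedge-neighbor, through the side at which its wedge ends.
It also takes $1$ unit from each of the two flanks of its fan, through the flanking side.

\medskip
In this step a face pays at most $3$ through each side.
All $1$-triangles and $0$-quadrilaterals now have charge $0$.
A $0$-pentagon pays at most $15$; we call it \emph{full} if a wedge ends at each of its five sides.
A $1$-quadrilateral has no apex, so it flanks no $3$-fan and pays at most $3+3+2+2=10$.

Define the \emph{load} of an apex as the amount paid through its two sides in Step~1.
A $2$-triangle pays exactly the load of its apex.
Hence the only small faces with a negative charge are the $2$-triangles that flank two $3$-fans.
We call them \emph{bad}.
Each of them is one unit short.

\smallskip\noindent\textbf{Bad triangles.}
Let $t$ be a bad triangle with vertices $A$ and $B$.
Denote the edges of its fan at $A$ by $a_1,\dots,a_4$, and those of its fan at $B$ by $b_1,\dots,b_4$, in both cases starting next to $t$ (see Figure~\ref{fig:bad}).
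Direct these edges away from $A$ and $B$, respectively.
The base edges of the two fans are $b_1$ and $a_1$.
So $b_1$ crosses exactly $a_1,\dots,a_4$, and $a_1$ crosses exactly $b_1,\dots,b_4$, in these orders.

Let $s_A$ be the $1$-triangle between $a_1$ and $a_2$, and let $f_A$ be its wedge-neighbor.
Its wedge runs along $a_1$, so it ends at a side on $b_j$ for some $j=j_A\leq4$, and the first $j$ crossings of $a_2$ are with $b_1,\dots,b_j$.
Define $s_B$, $f_B$ and $j_B$ symmetrically.
If $j=4$, then neither $a_1$ nor $a_2$ has a further crossing, so $f_A$ has two corners at vertices and is large.
This proves the next observation.

\begin{obs}\label{obs:sides}
If $f_A$ is small, then $j\leq3$ and $f_A$ has four consecutive sides on $a_2,b_j,a_1,b_{j+1}$.
Its side on $a_1$ is the base of the $1$-triangle between $b_j$ and $b_{j+1}$.
\end{obs}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4, every node/.style={font=\small}]
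\begin{scope}
\coordinate (A) at (-0.868,1.802); \coordinate (B) at (0.868,1.802);
\coordinate (D) at (1.950,0.445);  \coordinate (C) at (-1.950,0.445);
\coordinate (X) at (1.564,-1.247); \coordinate (Y) at (-1.564,-1.247);
\coordinate (Z) at (0,-2);
\fill[black!15] (A)--(B)--(0,1.384)--cycle;
\fill[black!15] (0.482,0.110)--(0.696,1.049)--(1.082,0.863)--(1.350,-0.308)--(1.082,-0.643)--cycle;
\draw (A)--(B);
\draw[blue] (A)--(D) (A)--(X) (A)--(Z) (A)--(Y);
\draw[red] (B)--(C) (B)--(Y) (B)--(Z) (B)--(X);
\draw[thick] (D)--(Z);
\foreach \v in {A,B,C,D,X,Y,Z} \fill (\v) circle (0.045);
\draw[fill=white] (1.082,0.863) circle (0.04);
\node[above] at (A) {$A$}; \node[above] at (B) {$B$};
\node at (0,1.65) {$t$}; \node at (0.92,0.2) {$f_A$};
\node at (1.22,1.02) {$p$}; \node at (0.72,-1.36) {$c$};
\node at (1.75,0.73) {$a_1$}; \node at (-1.75,0.75) {$b_1$};
\node at (1.66,-0.8) {$b_4$}; \node at (-1.68,-0.8) {$a_4$};
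\end{scope}
\begin{scope}[xshift=5.2cm]
\coordinate (A) at (-1,1.732); \coordinate (B) at (1,1.732);
\coordinate (D) at (2,0);      \coordinate (C) at (-2,0);
\coordinate (X) at (1,-1.732); \coordinate (Y) at (-1,-1.732);
\fill[black!15] (A)--(B)--(0,1.155)--cycle;
\fill[black!15] (0,0)--(0.5,0.866)--(1,0.577)--(1,-0.577)--(0.5,-0.866)--cycle;
\fill[black!15] (0,0)--(-0.5,0.866)--(-1,0.577)--(-1,-0.577)--(-0.5,-0.866)--cycle;
\draw (A)--(B);
\draw[blue] (A)--(D) (A)--(X) (A)--(Y) (A)--(-1.575,-1.256);
\draw[red] (B)--(C) (B)--(Y) (B)--(X) (B)--(1.575,-1.256);
\draw[thick] (D)--(Y) (C)--(X);
\draw[dashed] (0,-1.155)--(0,1.155);
\foreach \v in {A,B,C,D,X,Y} \fill (\v) circle (0.045);
\draw[fill=white] (0,-1.155) circle (0.04);
\node[above] at (A) {$A$}; \node[above] at (B) {$B$};
\node at (0,1.52) {$t$}; \node at (0.62,0) {$f_A$}; \node at (-0.62,0) {$f_B$};
\node at (0,-1.4) {$p$};
\node at (1.75,-0.33) {$c$}; \node at (-1.75,-0.33) {$c'$};
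\node at (1.72,0.36) {$a_1$}; \node at (-1.72,0.38) {$b_1$};
\node at (1.7,-1.4) {$b_4$}; \node at (-1.7,-1.4) {$a_4$};
\end{scope}
\end{tikzpicture}
\caption{A bad triangle $t$ and the apex $p$ found in Lemma~\ref{lem:full}, for $j_A=3$ (left) and $j_A=j_B=2$ (right).
The edges $a_1,\dots,a_4$ leave $A$ from right to left, and $b_1,\dots,b_4$ leave $B$ from left to right.}
\label{fig:bad}
\end{figure}

The missing unit will come from $f_A$ or $f_B$, unless both are full pentagons.
In that case it will come from a \emph{light} apex, meaning an apex of load at most $4$.

We assign to each light apex $p$ at most one face, its \emph{partner}.
At most one $3$-fan is flanked through the sides of $p$.
If there is one, the partner is the other flank of that fan.
If there is none, start at $p$ and walk diagonally through two $0$-quadrilaterals, passing at every crossing from a corner to the opposite one, like the dashed line in Figure~\ref{fig:bad}.
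If this is possible, the partner is the face entered next.

\begin{lem}\label{lem:full}
If $f_A$ and $f_B$ are both full pentagons, then $t$ is the partner of a light apex.
\end{lem}

\begin{proof}
The sides of $f_A$ lie, in cyclic order, on $a_2,b_j,a_1,b_{j+1}$ and a fifth edge $c$.
The wedge that ends at the side on $b_{j+1}$ is bounded by $a_1$ and $c$.
The wedge that ends at the side on $a_2$ is bounded by $b_j$ and $c$.
Hence, from one endpoint to the other,
\begin{equation}\label{eq:c}
c \text{ crosses } b_4,\dots,b_{j+1}, \text{ then } a_2, \text{ and then the edges that $b_j$ crosses after $a_2$.}
\end{equation}
For $j=1$ these would be six crossings.
So $j_A\in\{2,3\}$, and likewise $j_B\in\{2,3\}$.
By symmetry, two cases remain.

\smallskip\noindent\underline{Case 1:} $j_A=3$.
The edge $a_2$ crosses $b_1,b_2,b_3,c$ and then ends.
The wedge that ends at the side of $f_A$ on $c$ is bounded by $a_2$ and $b_4$, so $b_4$ also ends after crossing $c$.
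Thus $b_4$ crosses only $a_1$ and $c$.
The flank of the fan at $B$ other than $t$ has an apex $p$ at the crossing of $a_1$ and $b_4$.
Through one side of $p$ it flanks this $3$-fan.
A fan flanked through the other side has base edge $b_4$, and hence only one triangle.
So $p$ is light, and its partner is $t$.

\smallskip\noindent\underline{Case 2:} $j_A=j_B=2$.
Let $c'$ be the fifth edge of $f_B$.
It is the edge that $b_2$ crosses next after $a_2$.
By~\eqref{eq:c}, the four crossings of $c$ are with $b_4,b_3,a_2,c'$, in this order.
Symmetrically, those of $c'$ are with $a_4,a_3,b_2,c$.
The last segments of $c$ and $c'$ therefore form an apex $p$.
The edges $b_4,b_3,a_2$ have no common endpoint, so $c$ is not the base edge of a $3$-fan, and by symmetry neither is $c'$.
Hence no $3$-fan is flanked through the sides of $p$, and $p$ is light.
The diagonal walk from $p$ first passes through the $0$-quadrilateral with sides on $c,c',b_2,a_2$, which lies in the wedge bounded by $b_2$ and $c$.
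It next passes through the $0$-quadrilateral with sides on $a_2,b_2,a_1,b_1$, which lies in the wedge of $s_A$, and then enters $t$.
\end{proof}

\noindent\textbf{Step 2: Charging bad triangles.}
Each bad triangle $t$ takes one unit, as follows.
If $f_A$ and $f_B$ are not both full pentagons, choose one that is not, say $f_A$.
Then $t$ takes the unit from $f_A$ through the side at which the wedge of $s_A$ ends, and we say that $t$ \emph{uses} $s_A$.
Otherwise choose a light apex whose partner is $t$.
Then $t$ takes the unit from the face of this apex, through one of its two sides.

\medskip
A triangle of a $3$-fan shares an outer side with at most one bad triangle, so it is used at most once.
An outer side of a face belongs to at most one of its apexes, and an apex has at most one partner.
Therefore Step~2 takes at most one unit through each side, and at most one unit from each apex.

\begin{lem}\label{lem:final}
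After Step~2, every face $f$ has charge at least $15h(f)$.
\end{lem}

\begin{proof}
In the two steps together, $f$ pays at most $4$ through each inner or outer side, and nothing through its other sides.

\emph{Faces at hubs.}
Suppose that $h(f)\geq1$.
Both neighbors of a hub on the boundary of $f$ are vertices outside $H$.
So $v(f)\geq\max\{3,2h(f)\}$, which implies $25v(f)-60\geq15h(f)$.
Hence
\[
ch(f)=15\bigl(|f|-v(f)\bigr)+25v(f)-60\geq 15\bigl(|f|-v(f)\bigr)+15h(f).
\]
Every paying side meets one of the $|f|-v(f)$ corners at crossings, so $f$ pays at most $8(|f|-v(f))$ and keeps at least $15h(f)$.

From now on let $h(f)=0$.
A large face starts with at least $5|f|$ and pays at most $4|f|$.
The $1$-triangles and $0$-quadrilaterals stay at $0$.
Three types of faces remain.

\emph{$2$-triangles.}
A bad triangle ends with charge $0$.
Any other $2$-triangle pays at most $5$ in Step~1, and pays a unit in Step~2 only if it paid at most $4$ in Step~1.

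\emph{$1$-quadrilaterals.}
Such a face has two inner sides and no apex, so it pays at most $2$ in Step~2.
Suppose that it pays something in this step, say as $f_A$.
By Observation~\ref{obs:sides}, its side on $b_{j+1}$ is outer.
The face $g$ beyond this side also borders the segment of $a_1$ that follows $b_{j+1}$.
If this segment is outer, then $g$ has an apex.
If it is inner, then $g$ is the wedge-neighbor of a triangle of the fan at $B$.
In both cases $g$ is not a $1$-triangle.
So $f$ paid at most $3+3+2=8$ in Step~1, and its charge of $10$ suffices.

\emph{$0$-pentagons.}
A full pentagon pays nothing in Step~2.
Any other $0$-pentagon $f$ is the wedge-neighbor of at most four $1$-triangles, and has at least $3$ units left after Step~1.
So its charge can become negative only if there are four such triangles and all of them are used.
Suppose that this happens.
By Observation~\ref{obs:sides}, one of the four shares its base with $f$.
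Let $t$ be the bad triangle that uses it, and choose the notation so that it is $s_A$.
Then $j_A=1$, so by the same observation $s_B$ is also one of the four.
But only $t$ can use $s_B$, and $t$ uses just one triangle, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:hubs}, and with it the upper bound in Theorem~\ref{thm:main}.

\paragraph{A lower bound.}
We recall the construction of~\cite{PRTT06,Ack19}.
Draw $l\geq2$ concentric $6$-cycles with vertices $(i,k)$, where $1\leq i\leq l$ and $k\in\mathbb{Z}_6$.
Join $(i,k)$ to $(i+1,k)$ whenever $i<l$ and $i+k$ is even.
This divides the rings between the cycles into $3(l-1)$ hexagons.
Each hexagon is an induced cycle, and two hexagons meet in a single edge or not at all.
We may therefore add all nine diagonals to each hexagon, drawn as in a convex hexagon, without creating multiple edges.
The drawing is simple and has at most four crossings per edge.
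It has $n=6l$ vertices and $6l+3(l-1)+27(l-1)=6n-30$ edges.
For other values of $n$, add at most five isolated vertices.

\paragraph{Remark.}
We have proved Theorem~\ref{thm:main} in the form stated in~\cite{Ack19}, that is, for simple topological graphs.
This is the form needed for the applications there, because crossing-minimal drawings are simple.
B\"ungener's theorem~\cite{B25} also covers non-simple drawings and non-homotopic multiple edges, which we do not treat.

\end{document}
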